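# Stable holographic self-tuning for arbitrary vacuum energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the flat-brane vacua of the holographic self-tuning theory of Charmousis, Kiritsis and Nitti, with full backreaction. We obtain necessary and sufficient conditions for linear stability. Besides inequalities at the brane, they require that the bulk scalar have no turning point. The examples originally proposed for this theory do not meet these conditions. We then construct a class of models, with no relation imposed among their parameters, which have stable flat vacua for every value of the brane vacuum energy. Finally, for bulk potentials whose steepness is uniformly below Gubser's bound, we derive the optimal bound on the range of four-dimensional gravity in a stable vacuum. This range is at most a fixed multiple of the de Sitter radius that the same vacuum energy would produce in General Relativity.

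## 1. Introduction and summary

In General Relativity, vacuum energy curves space-time, and the observed flatness of the universe requires a very precise cancellation among its contributions. A theory is called *self-tuning* if it has a flat solution without such a cancellation. Weinberg's theorem [1] excludes this for translation-invariant vacua of local four-dimensional theories. Early five-dimensional proposals [2] avoided the theorem, but they had naked singularities whenever gravity was localized [3].

Charmousis, Kiritsis and Nitti [4] proposed to place the brane inside a holographic RG flow. On one side the geometry reaches an $AdS$ boundary. On the other it ends at a Poincaré horizon, or at a singularity which is acceptable in the sense of [5]. The vacuum energy is absorbed by an integration constant of the UV solution, and four-dimensional gravity comes from an induced Einstein term, as in the DGP model [6].

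### 1.1 Previous work

The main result of [4] has three parts:

- Flat solutions exist near a zero of the brane potential, for vacuum energy scales $\Lambda$ below a model-dependent value $\Lambda_{max}$.
- Certain inequalities at the brane are sufficient for stability.
- The graviton propagator can have a four-dimensional regime.

It was not shown that all three can hold in the same vacuum. The framework was later extended to curved branes [7], to cosmology [8], and to a bulk axion [9]. In [8], equilibria of a probe brane were identified with extrema of an effective potential, and it was noted that probe stability is weaker than full stability. In [9], finding a model with both self-tuning and realistic gravity is listed as a main open goal. For the alternative construction of [10], the full stability analysis was left open.

The closest precedent for our stability analysis is due to Lesgourgues and Sorbo [11]. They found necessary and sufficient conditions for compact two-brane models without induced kinetic terms, one of which is monotonicity of the scalar. We follow them in using a variable which is regular at turning points. Brane kinetic terms in compact models were studied in [12]. For non-compact holographic flows, on the other hand, it was concluded in [13] that turning points are harmless.

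A large induced Einstein term is known to produce a scalar ghost in asymmetric brane-worlds without a bulk scalar [14], and a similar obstruction arises in six dimensions [15]. A general spectral obstruction to self-tuning was given in [16], but it was argued in [4] that it does not apply to their framework.

### 1.2 Results and Outlook

We work with the general two-derivative action of [4], with a negative bulk potential. We obtain three results.

**Stability (Section 4).** A non-degenerate flat vacuum is linearly stable *if and only if* four conditions on the background hold. Three of them are, up to limiting cases, the sufficient conditions of [4]. The fourth is the absence of turning points, or *bounces*, of the scalar. When the other three hold, there is exactly one tachyon per bounce. The criterion shows that both examples in [4] are unstable.

**Existence (Section 5).** For a class of oscillating brane potentials, stable flat vacua exist for *every* value of the vacuum energy, so there is no $\Lambda_{max}$. To our knowledge these are the first vacua of this theory for which stability is established beyond the probe limit.

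**Four-dimensional gravity (Section 6).** The graviton propagator can be four-dimensional only at distances below the DGP scale $r_c$. Let $H$ be the Hubble rate that the brane vacuum energy would produce in General Relativity. If $|V'|\le 2\bar\kappa|V|$ with $\bar\kappa^2<2/3$, then every stable vacuum satisfies

$$
Hr_c<\frac{1-c}{\sqrt{8c}},\qquad c\equiv\sqrt{1-\tfrac32\bar\kappa^2},
$$

and the constant is optimal. For this class of single-scalar theories, the goal stated in [9] therefore cannot be met: a large vacuum energy can be self-tuned stably, but not together with long-range four-dimensional gravity.

Some questions remain open.

- Our analysis is linear. We do not study tunnelling between vacua, or their cosmological selection.
- We do not treat several bulk scalars, higher-derivative terms, or bulk potentials which become positive.
- The bound of Section 6 does not exclude that, among very many vacua, a few have an accidentally small vacuum energy.

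Section 2 introduces the vacuum solutions, and Section 3 their fluctuations. Sections 4 to 6 contain the three results. The linearized equations are derived in Appendix A, and the boundary conditions are specified in Appendix B.

## 2. The self-tuning theory

### 2.1 Field equations and matching conditions

The action is [4]

$$
S=M^3\!\int\! d^5x\sqrt{-g}\Big(R-\tfrac12(\partial\varphi)^2-V\Big)+S_{GH}+M^3\!\int\! d^4x\sqrt{-\gamma}\Big(-W_B-\tfrac12Z_B(\partial\varphi)^2+U_BR^{(\gamma)}\Big). \tag{2.1}
$$

Here $V<0$, $W_B$, $Z_B$ and $U_B$ are smooth functions of $\varphi$, and $S_{GH}$ is the Gibbons–Hawking term. The brane vacuum energy is $M^3W_B$.

A prime denotes $d/d\varphi$. A dot denotes the derivative along the proper normal coordinate $u$, which increases towards the IR. We write $[Y]=Y_{IR}-Y_{UV}$ for the jump across the brane. Up to terms quadratic in $\partial_\mu\varphi$, the junction conditions are

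$$
[K_{\mu\nu}-\gamma_{\mu\nu}K]=\tfrac12W_B\gamma_{\mu\nu}+U_BG^{(\gamma)}_{\mu\nu}+(\gamma_{\mu\nu}\nabla^2-\nabla_\mu\nabla_\nu)U_B, \tag{2.2}
$$

$$
[\dot\varphi]=W_B'-U_B'R^{(\gamma)}-Z_B\nabla^2\varphi . \tag{2.3}
$$

### 2.2 The Poincaré-invariant ansatz

We take $ds^2=du^2+e^{2A(u)}\eta_{\mu\nu}dx^\mu dx^\nu$ and $\varphi=\varphi(u)$, and we define

$$
W\equiv-6\dot A,\qquad p\equiv\dot\varphi,\qquad X\equiv\frac pW,\qquad v\equiv\frac{V'}{2V},\qquad Q\equiv\sqrt{\tfrac23}. \tag{2.4}
$$

The bulk equations are

$$
\tfrac12p^2-\tfrac13W^2=V,\qquad \dot W=p^2,\qquad \dot p=V'+\tfrac23Wp . \tag{2.5}
$$

Where $\varphi$ is monotonic, $W$ is the superpotential of [17] and $p=W'$. Equations (2.5) imply

$$
W^2(Q^2-X^2)=-2V,\qquad \dot X=W(Q^2-X^2)(X-v). \tag{2.6}
$$

In particular $W\neq0$ and $|X|<Q$.

The brane sits at $u=u_0$, and a subscript $0$ denotes evaluation there, as in $U_0=U_B(\varphi_0)$. The junction conditions become

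$$
[W]=W_B(\varphi_0),\qquad [p]=W_B'(\varphi_0). \tag{2.7}
$$

We rescale $x^\mu$ so that $A(u_0)=0$. Masses and momenta are then those measured on the brane. Undoing this rescaling gives the UV coupling any desired magnitude.

By a *vacuum* we mean a solution with the following properties.

1. As $u\to-\infty$ it approaches a maximum $\varphi_{UV}$ of $V$ along a source-driven flow: $A\simeq-u/\ell$ and $\varphi-\varphi_{UV}\propto e^{\Delta_-u/\ell}$, with $0<\Delta_-<2$. We set $\Delta_+=4-\Delta_-$.
2. At the IR end, $A\to-\infty$ and $X-v\to0$. This covers both acceptable endpoints of [4], namely an $AdS$ fixed point and the special solution $W\propto\sqrt{-V}$ of an asymptotically exponential potential.
3. The number $n_b$ of zeros of $p$ in the bulk is finite. These zeros are the bounces.

It follows that $W>0$ on both sides. Each bounce is a simple zero of $X$, because $p=\dot p=0$ at one point would make $\varphi$ constant.

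We will use the following consequence of (2.6):

$$
|v|\le\bar\kappa\ \text{ on the IR side}\quad\Longrightarrow\quad |X|\le\bar\kappa\ \text{ on the IR side}. \tag{2.8}
$$

Indeed, once $|X|$ exceeds $\bar\kappa$ it keeps growing, and $X-v$ cannot tend to zero.

### 2.3 The equilibrium condition

Let $W_*(\varphi)$ be the superpotential of the acceptable IR solution. Inserting (2.7) into the first equation (2.5) on the UV side shows that $\varphi_0$ is a zero of [4]

$$
F\equiv\tfrac12(W_*'-W_B')^2-\tfrac13(W_*-W_B)^2-V=Q^2W_*W_B-W_*'W_B'+\tfrac12W_B'^2-\tfrac13W_B^2 . \tag{2.9}
$$

The brane mass parameter of [4] can be written, using (2.5), as

$$
\mathcal M^2\equiv W_B''-\Big[\frac{\dot p}{p}\Big]=W_B''-\tfrac23W_B+\frac{V'\,W_B'}{p_{UV}\,p_{IR}} . \tag{2.10}
$$

Differentiating (2.9), and using $W_*''=\dot p_{IR}/p_{IR}$, we find

$$
F'(\varphi_0)=p_{UV}(W_*''-W_B'')-\dot p_{UV}=-p_{UV}\,\mathcal M^2 . \tag{2.11}
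$$

We call a vacuum *non-degenerate* if $W_B$, $p_{UV}$, $p_{IR}$ and $\mathcal M^2$ are non-zero at the brane. This is the generic case, and it is understood from now on.

## 3. Linear perturbations around flat solutions

The physical perturbations are scalars and transverse traceless tensors [4]. We start with the scalars.

### 3.1 Bulk perturbations and junction conditions

In Gaussian normal coordinates based on the brane, we write

$$
ds^2=du^2+e^{2A}\big((1+2\psi)\eta_{\mu\nu}+2\partial_\mu\partial_\nu E\big)dx^\mu dx^\nu,\qquad \delta\varphi=\chi . \tag{3.1}
$$

The variable $\zeta=\psi+\chi/6X$ used in [4] is singular at a bounce. We use instead the Mukhanov variable [18, 11] and its momentum,

$$
\xi\equiv\chi+6X\psi,\qquad \pi\equiv\dot\xi-\frac{\dot X}{X}\xi . \tag{3.2}
$$

As shown in Appendix A, the bulk equations reduce to

$$
\ddot\xi+4\dot A\dot\xi-\mathcal V\xi+e^{-2A}\Box\xi=0,\qquad \mathcal V\equiv\frac{\ddot X+4\dot A\dot X}{X}=V''-4XV'+4X^2V, \tag{3.3}
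$$

where $\Box=\eta^{\mu\nu}\partial_\mu\partial_\nu$. This equation is regular at bounces.

The induced fields $\Phi\equiv(\psi_0,\chi_0)^T$ are the same on both sides of the brane, so the two boundary values of $\xi$ are

$$
\xi_{UV}=\chi_0+6X_{UV}\psi_0,\qquad \xi_{IR}=\chi_0+6X_{IR}\psi_0 . \tag{3.4}
$$

Since $W_B\ne0$, equation (2.6) gives $X_{UV}\ne X_{IR}$. Thus $\xi_{UV}$ and $\xi_{IR}$ are independent, and they determine $\Phi$. The junction conditions are

$$
\begin{pmatrix}-6[X\pi]\\ \mathcal M^2\chi_0-[\pi]\end{pmatrix}=\mathcal K\,\Box\Phi, \tag{3.5}
$$

where

$$
\mathcal K\equiv\begin{pmatrix}\tau_0&-6U_0'\\-6U_0'&Z_0\end{pmatrix},\qquad \tau_0\equiv\frac{36\,W_B}{W_{UV}W_{IR}}-12U_0 . \tag{3.6}
$$

The matrix $\mathcal K$ agrees with the one found in [4].

### 3.2 Action for the fluctuations

We introduce two hermitian forms, and denote their polarizations by $\mathcal N(\cdot,\cdot)$ and $\mathcal E(\cdot,\cdot)$:

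$$
\mathcal N(\xi)=\mathcal N_0(\xi)+\Phi^\dagger\mathcal K\Phi,\qquad \mathcal N_0(\xi)=\int du\,e^{2A}|\xi|^2, \tag{3.7}
$$

$$
\mathcal E(\xi)=\int du\,e^{4A}\big(|\dot\xi|^2+\mathcal V|\xi|^2\big)+\Big[\frac{\dot X}{X}|\xi|^2\Big]+\mathcal M^2|\chi_0|^2 . \tag{3.8}
$$

Equations (3.3) and (3.5) follow from the action $-\frac{M^3}{2}\int d^4x\,\big(\mathcal N(\partial_\mu\xi,\partial^\mu\xi)+\mathcal E(\xi)\big)$. Its overall sign is fixed by the kinetic term of the bulk scalar.

By (3.3), the integrand in (3.8) equals $e^{4A}|\pi|^2+\partial_u\big(e^{4A}|\xi|^2\dot X/X\big)$. The total derivative cancels the jump term, but in general it is singular at the bounces. Therefore

$$
\mathcal E(\xi)=\int du\,e^{4A}|\pi|^2+\mathcal M^2|\chi_0|^2\qquad\textit{provided }\xi\textit{ vanishes at every bounce}. \tag{3.9}
$$

Tensor modes $h$ are continuous, and they obey $\ddot h+4\dot A\dot h+e^{-2A}\Box h=0$ with $[\dot h]=-U_0\Box h$ [4]. Their forms are

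$$
\mathcal N_T=\int du\,e^{2A}|h|^2+U_0|h(u_0)|^2,\qquad \mathcal E_T=\int du\,e^{4A}|\dot h|^2 . \tag{3.10}
$$

The allowed profiles form a Hilbert space $\mathcal H$, defined in Appendix B. It implements the absence of UV sources and regularity in the IR. A *mode* of mass $m$ is a non-zero $\xi\in\mathcal H$ such that $\mathcal E(f,\xi)=m^2\mathcal N(f,\xi)$ for all $f\in\mathcal H$.

A mode is a *tachyon* if $m^2\notin[0,\infty)$, and a *ghost* if $\mathcal N(\xi)\le0$. The same definitions apply to tensors. A vacuum is *stable* if it has neither.

## 4. Scalar perturbations and stability

**Result 1.** *A vacuum is stable if and only if*

$$
U_0\ge0,\qquad \mathcal K\ge0,\qquad \mathcal M^2>0,\qquad n_b=0 . \tag{4.1}
$$

*More precisely:*

*(i) If $\mathcal K\ge0$, there are no scalar ghosts. The number of scalar tachyons is $n_b$ for $\mathcal M^2>0$, and $n_b+1$ for $\mathcal M^2<0$.*

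*(ii) If $n_b=0$ and $\mathcal M^2>0$, the number of unstable scalar modes equals the number of negative eigenvalues of $\mathcal K$. Each is both a ghost and a tachyon.*

*(iii) Whenever $\mathcal K$ has a negative eigenvalue, there is at least one unstable scalar mode.*

*(iv) There is no unstable tensor mode if $U_0\ge0$, and exactly one if $U_0<0$.*

When (4.1) holds, all the forms of Section 3.2 are non-negative. The energy of any fluctuation is then non-negative, including those in the continuous spectrum. Since (4.1) implies $\tau_0\ge0$, every stable vacuum satisfies

$$
W_B(\varphi_0)>0,\qquad 0\le U_0\le3\Big(\frac1{W_{UV}}-\frac1{W_{IR}}\Big). \tag{4.2}
$$

We now prove (i)–(iv), which together imply the criterion.

### 4.1 Tachyons

Suppose that $\mathcal K\ge0$. Then $\mathcal N$ is a positive inner product, and $\mathcal E$ is a closed form which is bounded below (Appendix B). By the min-max principle, the number of tachyons equals the largest dimension $n_-$ of a subspace on which $\mathcal E$ is negative definite. We compute $n_-$ by adapting the nodal argument of Sturm–Liouville theory.

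**Upper bound.** Require that $\xi$ vanish at the $n_b$ bounces and, if $\mathcal M^2<0$, that $\chi_0=0$. Then $\mathcal E\ge0$ by (3.9). Hence $n_-$ is at most the number of these linear conditions, which is the number stated in (i).

**Lower bound.** Let $\bar u_1<\dots<\bar u_{n_b}$ be the bounces, and let $\bar u_{n_b+1}$ denote the IR end. For $j,k=1,\dots,n_b$ we use the following profiles.

- $e_j$ equals $X$ on $(\bar u_j,\bar u_{j+1})$ and vanishes elsewhere. It has $\chi_0=0$, whether or not this interval contains the brane.
- $g$ equals $X$ from $u_0$ up to the next bounce, or up to the IR end if there is none, and vanishes elsewhere. By (3.4) it has $\chi_0=-X_{UV}X_{IR}/[X]\ne0$.
- $f_k$ is a smooth function supported close to $\bar u_k$, with $f_k(\bar u_k)=1$.

The profiles which reach the IR end can be cut off there with an arbitrarily small change in the matrix elements below (Appendix B).

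The profiles $e_j$ and $g$ vanish at all bounces and have $\pi=0$. Equation (3.9) therefore gives

$$
\mathcal E(e_i,e_j)=\mathcal E(e_j,g)=0,\qquad \mathcal E(g)=\mathcal M^2\chi_0^2 .
$$

Since $X$ solves (3.3) at zero mass, (3.8) gives

$$
\mathcal E(f_k,e_j)=\int_{\bar u_j}^{\bar u_{j+1}}du\,\partial_u\big(e^{4A}f_k\dot X\big)=e^{4A}\dot X\big|_{\bar u_k}\,(\delta_{k,j+1}-\delta_{k,j}). \tag{4.3}
$$

This matrix is triangular with non-zero diagonal entries, so it is invertible. On the span of the $e_j$ and $f_k$, the form $\mathcal E$ is thus non-degenerate, and it vanishes on a subspace of half the dimension. Its signature there is $(n_b,n_b)$.

By adding to $g$ a combination of the $e_j$, we can make it $\mathcal E$-orthogonal to this span without changing $\mathcal E(g)$. This gives one more negative direction when $\mathcal M^2<0$, and proves (i).

The same argument, with $g$ omitted, applies when there is no brane: a holographic flow with $n_b$ bounces has $n_b$ tachyons. This agrees with the compact case [11], and disagrees with [13]. The energy is a sum of squares only when $\xi$ vanishes at the bounces, and the field equations impose no such condition. At a bounce the geometry is smooth, and $\xi=\chi$ is simply the change in the extremal value of the scalar.

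### 4.2 Ghosts

Suppose that $n_b=0$ and $\mathcal M^2>0$, so that (3.9) holds for all $\xi$. Since $\pi=X\partial_u(\xi/X)$, the Cauchy–Schwarz inequality gives

$$
\Big|\frac{\xi_{UV}}{X_{UV}}\Big|^2\le\int_{-\infty}^{u_0}\frac{du}{e^{4A}X^2}\ \int_{-\infty}^{u_0}du\,e^{4A}|\pi|^2 . \tag{4.4}
$$

The first integral converges because $\Delta_-<2$. As $\xi_{UV}$ and $\chi_0$ determine $\Phi$, it follows that $\mathcal E\ge C|\Phi|^2$ for some $C>0$.

In particular, $\mathcal E(\xi)=0$ implies $\Phi=0$ and $\pi=0$, and hence $\xi=0$. Every mode therefore has $m^2\mathcal N=\mathcal E>0$. Its $m^2$ is real, and it is a ghost precisely when it is a tachyon.

To count the modes with $m^2=-q^2<0$, we define a $2\times2$ matrix $D(q)$ by minimizing at fixed $\Phi$:

$$
\Phi^\dagger D(q)\Phi=\min\big(q^{-2}\mathcal E+\mathcal N_0\big). \tag{4.5}
$$

The minimizer is the unique solution of (3.3) in $\mathcal H$ with these boundary values. The modes therefore correspond to the null vectors of $D(q)+\mathcal K$. The matrix $D$ has three properties.

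1. It is continuous and strictly decreasing, since $(q/\tilde q)^2D(q)\le D(\tilde q)<D(q)$ for $\tilde q>q$.
2. It diverges as $q\to0$, since $D\ge C/q^2$.
3. It tends to zero as $q\to\infty$, since a profile of width $1/q$ around the brane gives $D=O(1/q)$.

Each ordered eigenvalue of $D+\mathcal K$ thus decreases strictly from $+\infty$ to the corresponding eigenvalue of $\mathcal K$. It vanishes once if the latter is negative, and never otherwise. This proves (ii). The same argument applied to (3.10), with $X$ replaced by $1$ and $\mathcal K$ by $U_0$, proves (iv).

For (iii), both forms may be indefinite, and we use Pontryagin's theorem [19]:

*Let $\mathcal L$ be a hermitian form on a Hilbert space, represented by a bounded operator with bounded inverse, with a finite and non-zero number of negative directions. Then every bounded $\mathcal L$-self-adjoint operator has an eigenvector on which $\mathcal L\le0$.*

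If $\mathcal K$ has a negative eigenvalue, a sufficiently narrow profile around the brane has $\mathcal N<0$. For large $q$, the form $\mathcal L=\mathcal E+q^2\mathcal N$ is negative on this profile. Moreover, $\mathcal L$ differs from the squared Hilbert norm $\mathcal E+q^2\mathcal N_0$ by a form of rank at most two.

If $\mathcal L$ is degenerate, there is a tachyon with $m^2=-q^2$. Otherwise $\mathcal L$ has a bounded inverse, and the theorem applies to $\mathcal L^{-1}\mathcal N$. Let $\xi$ be the resulting eigenvector and $\mu$ its eigenvalue. We have $\mu\ne0$, since $\mathcal N(f,\xi)=0$ for all $f$ would force $\xi=0$. Hence $\xi$ is a mode with $m^2=1/\mu-q^2$, and

$$
(m^2+q^2)\,\mathcal N(\xi)=\mathcal L(\xi)\le0 .
$$

If this mode is not a tachyon, it is a ghost. This completes the proof of Result 1.

## 5. Stable self-tuning solutions

In this section the UV fixed point is at $\varphi=0$, the brane is at $\varphi_0>0$, and the IR end is at larger $\varphi$. The absence of bounces then requires $p>0$ on both sides.

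By (2.5), $[p^2]=Q^2[W^2]$, so a positive $W_B$ implies $|p_{UV}|<|p_{IR}|$. Together with (2.11), this shows that a stable vacuum must have

$$
W_B(\varphi_0)>0,\qquad 0<p_{UV}<p_{IR},\qquad F'(\varphi_0)<0 . \tag{5.1}
$$

### 5.1 The known examples

The IR-regular example of [4] has $W_B(\varphi_0)<0$, and its stability was left open there. By (4.2), it is unstable for every choice of $U_B$ and $Z_B$.

The general construction of [4] places the brane just beyond a zero $\bar\varphi$ of $W_B$, and treats $W_B$ as a perturbation. Whenever $0<W_B'(\bar\varphi)<2W_*'(\bar\varphi)$, equation (2.9) gives $F(\bar\varphi)<0$. At the first zero of $F$ beyond $\bar\varphi$ we then have $F'\ge0$, which contradicts (5.1).

For the second example of [4] we can exclude all values of $\Lambda$. In the units used there,

$$
V=-12-b_2\varphi^2-\sinh^2\frac{b\varphi}2,\qquad W_B=\Lambda^4\Big(\frac{\varphi^2}{s^2}-\frac\varphi s-1\Big), \tag{5.2}
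$$

with $b^2=1/24$, $b_2=3/2-b^2/4$ and $s\ge10$. Positivity of $W_B$ requires $\varphi_0>1.6\,s\ge16$. In that range $W_B'>0$ and $W_B''/W_B'<3/(2\varphi)$.

Writing $-V=(\frac{23}{2}+b_2\varphi^2)+\frac12\cosh b\varphi$, we see that $2v$ lies between $2b_2\varphi/(\frac{23}2+b_2\varphi^2)$ and $b\tanh b\varphi$. Hence $|v|<1/5$ everywhere, and $v>1/(2\varphi)$ for $\varphi\ge16$. Equations (2.6) and (2.8) then give

$$
\frac{|V'|}{p_{IR}^2}=v\Big(\frac{Q^2}{X_{IR}^2}-1\Big)>\frac7{\varphi_0}.
$$

If $0<p_{UV}<p_{IR}$, equation (2.10) gives $\mathcal M^2<(\frac32-7)W_B'/\varphi_0<0$. This model therefore has no stable vacuum at $\varphi_0>0$. Only the sign of $W_B$ was used to assess its stability in [4].

### 5.2 Vacua for arbitrary vacuum energy

We keep the type of bulk theory used in (5.2). Specifically, we assume that:

- $V'<0$ for $\varphi>0$, and $v\to\kappa\in(0,Q)$ as $\varphi\to\infty$;
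- the acceptable solution $W_*$ is a monotonic source-driven flow from $\varphi=0$ to infinity, so that $X_*\equiv W_*'/W_*\to\kappa$.

On the brane we take

$$
W_B=\sigma\,e^{\alpha\varphi}P(\varphi)+\delta W(\varphi),\qquad \sigma>0,\qquad 0\le\alpha<\kappa . \tag{5.3}
$$

Here $P$ has period $\varphi_P$, while $\delta W$ and its first two derivatives are $o(e^{\alpha\varphi})$ at large $\varphi$. For $\alpha>0$, the term $\delta W$ can be an arbitrary constant of either sign, or any polynomial.

We require that $e^{(\alpha-Q^2/\kappa)\varphi}P(\varphi)$ have a non-degenerate local minimum $\varphi_*$ with $P(\varphi_*)>0$. This is an open condition. It is suggested by the probe potential $e^{4A}W_B$ of [8]. The use of oscillating potentials for the cosmological constant problem goes back to Abbott [20].

Finally, we take $U_B\ge0$ and $Z_B>0$, with

$$
U_BW_*^2=o(e^{\alpha\varphi}),\qquad \frac{U_B'^2\,W_*^2}{Z_B}=o(e^{\alpha\varphi}). \tag{5.4}
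$$

**Result 2.** *For every $\sigma>0$ and every such $\delta W$, there is a stable flat vacuum near $\varphi_n=\varphi_*+n\varphi_P$ for all sufficiently large $n$.*

The proof has three steps.

**The junction conditions.** Set $y=W_B/(\sigma e^{\alpha\varphi})$ and $\epsilon=\sigma e^{\alpha\varphi}/W_*$. Without approximation, (2.9) becomes

$$
\frac{F}{\sigma e^{\alpha\varphi}W_*'}=\Big(\frac{Q^2}{X_*}-\alpha\Big)y-y'+\frac{\epsilon}{X_*}\Big(\tfrac12(y'+\alpha y)^2-\tfrac13y^2\Big). \tag{5.5}
$$

At large $\varphi$, the difference $y-P$ tends to zero with two derivatives, and $X_*'\to0$ by (2.6). Since $\epsilon'=(\alpha-X_*)\epsilon$ and $\alpha<\kappa$, both $\epsilon$ and $\epsilon'$ also tend to zero. On an interval of fixed length around $\varphi_n$, the right hand side of (5.5) therefore converges, together with its first derivative, to

$$
F_\infty=\Big(\frac{Q^2}{\kappa}-\alpha\Big)P-P' .
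$$

By assumption, $F_\infty$ has a zero at $\varphi_*$ with negative slope. For large $n$, $F$ then has a zero $\varphi_0$ with $F'(\varphi_0)<0$ and $\varphi_0-\varphi_n\to0$. At this point $y>0$, and

$$
W_{UV}=W_*(1-\epsilon y)>0,\qquad p_{UV}=W_*\big(X_*-\epsilon(y'+\alpha y)\big)>0 .
$$

Equation (2.11) now gives $\mathcal M^2>0$.

**The UV geometry.** Since $W_{UV}<W_*$, equation (2.6) gives $0<X_{UV}<X_*(\varphi_0)$. Using $A$ as the coordinate, the flow towards the UV is

$$
\frac{d\varphi}{dA}=-6X,\qquad \frac{dX}{dA}=-6(Q^2-X^2)(X-v). \tag{5.6}
$$

It cannot leave the region $0<X<X_*(\varphi)$. The upper boundary is itself a trajectory, and on the lower boundary $dX/dA=6Q^2v>0$. Hence there is no bounce, and $\varphi$ decreases monotonically.

The limit set of the trajectory is an invariant subset of the line $X=0$, so it is the origin. The origin is a node with eigendirections $X=\Delta_\pm\varphi/6$, and the inequality $X<X_*\simeq\Delta_-\varphi/6$ excludes the $\Delta_+$ direction. The solution therefore reaches the $AdS$ boundary as a source-driven flow.

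**The kinetic matrix.** We have $\tau_0\ge36W_B/W_*^2-12U_0$. Thus $\mathcal K\ge0$ as soon as

$$
U_0\le\frac{3W_B}{2W_*^2},\qquad U_0'^2\le\frac{Z_0W_B}{2W_*^2}. \tag{5.7}
$$

By (5.4), both inequalities hold for large $n$. All the conditions (4.1) are met, and Result 2 follows.

As the vacuum energy grows without bound, one must pass to larger $n$. This cannot be avoided: *for any potential $W_B=\sigma w(\varphi)$ in these bulk theories, each continuous branch of stable vacua ends at a finite $\sigma$.* To see this, note that $[p^2]=Q^2[W^2]$ and $|X|<Q$ give, on such a branch,

$$
\frac{W_B'}{W_B}=Q^2\frac{W_{IR}+W_{UV}}{p_{IR}+p_{UV}}>Q,\qquad \sigma\frac{\partial F}{\partial\sigma}=\tfrac12\big(W_B'^2-Q^2W_B^2\big)>0 .
$$

Since $F'<0$, the position $\varphi_0$ increases with $\sigma$, and $w(\varphi_0)$ grows at least as fast as $e^{Q\varphi_0}$. But $W_*$ grows more slowly than this, and $\sigma<W_*(\varphi_0)/w(\varphi_0)$. Hence $\sigma$ is bounded.

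### 5.3 Concrete examples

#### 5.3.1 Case study I: an explicit model

Consider

$$
V=-\frac1{\ell^2}\Big(12+\frac{15}2\sinh^2\frac\varphi2\Big),\qquad W_B=\sigma e^{\varphi/3}(2+\sin2\varphi)+\lambda, \tag{5.8}
$$

with $U_B=\hat Ue^{-\varphi}$ and $Z_B=\hat Z$. The acceptable superpotential is $W_*=(6/\ell)\cosh(\varphi/2)$, so $\Delta_-=3/2$ and $\kappa=1/2$. The singularity satisfies the computability bound $\kappa^2<1/3$ of [4].

Here $F_\infty=2+\sin2\varphi-2\cos2\varphi$. It vanishes at $(\cos2\varphi_*,\sin2\varphi_*)=(\frac35,-\frac45)$, where $F_\infty'=-2$ and $P=\frac65$. The model thus has infinitely many stable flat vacua for all positive $\sigma$, $\hat U$, $\hat Z$ and all real $\lambda$.

#### 5.3.2 Case study II: natural cut-off scaling

The decay (5.4) is not needed when the brane cut-off $\Lambda$ lies well between the bulk scales $\ell^{-1}$ and $M$. Take the scaling expected in [4],

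$$
W_B=\frac{\Lambda^4}{M^3}P(\varphi),\qquad U_B=\frac{\Lambda^2}{M^3}\hat U(\varphi),\qquad Z_B=\frac{\Lambda^2}{M^3}\hat Z(\varphi).
$$

Here $P$ is as above with $\alpha=0$. We assume $\hat U\ge0$ and $\hat Z>0$, with $\hat U$, $\hat U'$ and $1/\hat Z$ bounded.

The cut-off enters (5.5) only through $\epsilon$. The first two steps of the proof therefore apply whenever $n\ge n_0$ and $\epsilon(\varphi_n)\le\epsilon_0$, with $n_0$ and $\epsilon_0$ independent of $\Lambda$. Since $W_*$ grows by at most $e^{Q\varphi_P}$ per period, the first such vacuum has

$$
W_*(\varphi_0)\le C\max\big(\ell^{-1},\Lambda^4/M^3\big),
$$

with $C$ independent of $\Lambda$. This is optimal up to the constant, because $W_{IR}$ exceeds both $W_B$ and $6/\ell$.

The inequalities (5.7) now hold when $W_*/\Lambda$ is sufficiently small. There is thus a stable vacuum, with sub-Planckian curvature at the brane, throughout the range $\ell^{-1}\ll\Lambda\ll M$.

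## 6. Tensor perturbations and induced gravity

We now return to general vacua with $U_0>0$. As in [4], the four-dimensional Planck scale and the DGP scale are $M_p^2=2M^3U_0$ and $r_c=U_0/2$.

### 6.1 The brane propagator

By (3.10), the Euclidean brane-to-brane tensor propagator is

$$
G(q)\propto\frac1{U_0q^2+\Pi_{UV}+\Pi_{IR}},\qquad \Pi_{UV,IR}=\min_{h(u_0)=1}\int_{UV,IR}du\,\big(e^{4A}\dot h^2+q^2e^{2A}h^2\big). \tag{6.1}
$$

We measure its departure from the four-dimensional form $1/q^2$ by $\delta(q)\equiv1+d\log G/d\log q^2$.

The integrand in (6.1) is at least $2qe^{3A}|h\dot h|$. For the UV minimizer, its integral from $-\infty$ to $u$ equals $e^{4A}h\dot h$. Since $A$ grows and $h$ vanishes towards the boundary, we obtain $e^{4A}h\dot h\ge qe^{3A}h^2$ at every $u\le u_0$. This gives $\Pi_{UV}\ge q$. It also shows that the gradient term in (6.1) is the larger of the two, so that $q^2\partial_{q^2}\Pi_{UV}\le\frac12\Pi_{UV}$.

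On the IR side $A\le0$, and the trial profile $h=\exp\big(-q\int_{u_0}^u e^{-A}\big)$ gives $\Pi_{IR}\le q\le\Pi_{UV}$. We also have $q^2\partial_{q^2}\Pi_{IR}\le\Pi_{IR}$. Combining these inequalities, we find

$$
\delta(q)\ge\frac{\Pi_{UV}}{2(U_0q^2+\Pi_{UV}+\Pi_{IR})}\ge\frac1{4(1+qr_c)} . \tag{6.2}
$$

*In every vacuum, four-dimensional propagation requires $qr_c\gg1$.* This excludes the scenarios of [4] in which gravity is four-dimensional at distances beyond $r_c$. Those rely on a small warp factor at the brane, but this factor is removed by rescaling $x^\mu$ and cannot affect the propagator measured on the brane.

### 6.2 Gravity phenomenology

Let $\rho=M^3W_B(\varphi_0)$ be the vacuum energy, and let $H^2=\rho/3M_p^2$.

**Result 3.** *Suppose that $|V'|\le2\bar\kappa|V|$ with $0<\bar\kappa<Q$, and let $c=\sqrt{1-\bar\kappa^2/Q^2}$.*

*(a) Every stable vacuum satisfies the following bound, whose constant is optimal:*

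$$
Hr_c<\frac{1-c}{\sqrt{8c}} . \tag{6.3}
$$

*(b) Let $W_B=w(\varphi)+\lambda$. Along any continuous family of stable vacua with the same $W_*$ and with $r_c\ge L$, the constant $\lambda$ varies by at most*

$$
M^3|\Delta\lambda|\le\frac{3(1-c^2)}{8c}\,\frac{M_p^2}{L^2}, \tag{6.4}
$$

*where $M_p$ may be evaluated on any member of the family.*

To prove (a), set $t=W_{UV}/W_{IR}<1$. By (2.6) and (2.8),

$$
t^2=\frac{Q^2-X_{IR}^2}{Q^2-X_{UV}^2}>c^2 .
$$

The necessary condition (4.2) reads $U_0W_{UV}\le3(1-t)$. Therefore

$$
H^2r_c^2=\frac{W_BU_0}{24}\le\frac{(1-t)^2}{8t}<\frac{(1-c)^2}{8c}.
$$

To see that the constant is optimal, define the bulk theory by $X_*=\bar\kappa\tanh\beta\varphi$. For small $\beta$ we have $\Delta_-=6\bar\kappa\beta<2$. Moreover $v=X_*\big(1-X_*'/(Q^2-X_*^2)\big)$ lies in $(0,\bar\kappa)$ for $\varphi>0$.

Choose a large $\varphi_0$ and a small $p_{UV}>0$, and fix $W_B(\varphi_0)$ and $W_B'(\varphi_0)$ by (2.5) and (2.7). The UV side has no bounce, by the argument following (5.6). Taking $W_B''(\varphi_0)$ large, $\tau_0=U_0'=0$ and $Z_0>0$ gives a stable vacuum which saturates (4.2). Finally, $t\to c$ as $\varphi_0\to\infty$ and $X_{UV}\to0$.

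To prove (b), write $\lambda=(W_*-w)(\varphi_0)-W_{UV}$. At every position visited by the brane we have $(W_*-w)'=p_{UV}$ and $|p_{UV}|<|W_*'|$. Since $W_*'$ does not change sign,

$$
|\Delta\lambda|\le|\Delta W_{IR}|+|\Delta W_{UV}| .
$$

Along the family, $0<W_{UV}\le3(1-c)/2L$ and $0<W_{IR}\le W_{UV}/c$. Hence $|\Delta\lambda|\le3(1-c^2)/(2cL)$, and (6.4) follows from $M_p^2\ge4M^3L$.

A weaker form of (b) holds for every negative potential. Using only $|p_{UV}|<QW_{UV}$ and $W_{UV}<3/2L$, the same argument gives

$$
M^3|\Delta\lambda|\le\frac38\big(1+Q|\Delta\varphi_0|\big)\frac{M_p^2}{L^2}. \tag{6.5}
$$

For $\bar\kappa^2\le1/3$, equation (6.3) gives $Hr_c<1/8$. Part (b) shows that one cannot escape this by letting the brane adjust towards a zero of $W_B$. If gravity is to be four-dimensional up to the present Hubble radius, a stable branch absorbs at most a vacuum energy of the order of the observed one.

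Nor can the ghost which enforces these bounds be placed above the cut-off. Suppose that $n_b=0$ and $\mathcal M^2>0$, and that $U_0$ is at least twice the upper limit in (4.2), so that $\tau_0\le-6U_0$. Let $h$ be the minimizer in (6.1). The profile $\xi=6Xh$ has $\Phi=(1,0)^T$ and $\pi=6X\dot h$. Since $36X^2<24$,

$$
\mathcal E(\xi)+q^2\mathcal N(\xi)<24(\Pi_{UV}+\Pi_{IR})-6U_0q^2 .
$$

By (6.2) and $\Pi_{IR}\le\Pi_{UV}$, the right hand side is non-positive whenever $\delta(q)\le1/20$. The matrix $D(q)+\mathcal K$ then has a negative eigenvalue, and by Section 4.2 there is a tachyonic ghost with $|m|<q$. The ghost therefore lies below every momentum at which gravity is approximately four-dimensional.

## Appendix A. Linearized bulk equations and matching conditions

For the metric (3.1), to first order,

$$
K^\mu{}_\nu=(\dot A+\dot\psi)\delta^\mu_\nu+\partial^\mu\partial_\nu\dot E,\qquad R^{(\gamma)}=-6e^{-2A}\Box\psi,\qquad G^{(\gamma)}_{\mu\nu}=-2(\partial_\mu\partial_\nu-\eta_{\mu\nu}\Box)\psi .
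$$

Up to terms quadratic in $\partial_\mu\varphi$, the constraints are

$$
\nabla_\nu K^\nu{}_\mu-\nabla_\mu K=\tfrac12\dot\varphi\,\partial_\mu\varphi,\qquad K^2-K^\mu{}_\nu K^\nu{}_\mu-R^{(\gamma)}=\tfrac12\dot\varphi^2-V .
$$

Linearizing them and the Klein–Gordon equation gives

$$
\dot\psi=-\tfrac16p\chi, \tag{A.1}
$$

$$
-W(4\dot\psi+\Box\dot E)+6e^{-2A}\Box\psi=p\dot\chi-V'\chi, \tag{A.2}
$$

$$
\ddot\chi+4\dot A\dot\chi+p(4\dot\psi+\Box\dot E)+e^{-2A}\Box\chi-V''\chi=0 . \tag{A.3}
$$

From (A.1) and $\dot X/X=\dot p/p-pX$, we find $\pi=\dot\chi-(\dot p/p)\chi$. Equation (A.2) then becomes

$$
\Box\dot E=\frac6We^{-2A}\Box\psi-X\pi . \tag{A.4}
$$

We insert (A.1) and (A.4) in (A.3), and use $\ddot p=V''p+\frac23p^3+\frac23W\dot p$. The terms proportional to $\chi$ cancel, leaving

$$
\dot\pi+\Big(\frac{\dot X}X+4\dot A\Big)\pi+e^{-2A}\Box\xi=0 . \tag{A.5}
$$

This is equation (3.3). The second expression for $\mathcal V$ follows from (2.5):

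$$
\frac{\ddot X+4\dot A\dot X}{X}=V''+\tfrac43p^2-4X\dot p+2X^2p^2=V''-4XV'+4X^2V .
$$

We now turn to the junction conditions. The $\partial_\mu\partial_\nu$ part of (2.2), and equation (2.3), give

$$
[\dot E]=-2U_0\psi_0-U_0'\chi_0,\qquad [\dot\chi]=W_B''\chi_0+6U_0'\Box\psi_0-Z_0\Box\chi_0 . \tag{A.6}
$$

The rest of (2.2) is $-3[\dot\psi]=\frac12W_B'\chi_0$, which holds by (A.1) and (2.7). Acting with $\Box$ on the first equation (A.6) and using (A.4) gives the first row of (3.5). The second equation (A.6), together with (2.10), gives the second row.

Conversely, let $\xi$ solve (3.3) and (3.5) with $m^2\ne0$. We set $\chi=\xi-6X\psi$, obtain $\psi$ by integrating (A.1) from $\psi_0$, and obtain $\dot E$ from (A.4). All these fields are smooth at bounces, because $X\pi=X\dot\xi-\dot X\xi$. The remaining Einstein equations,

$$
\partial_u(e^{4A}\dot E)+2e^{2A}\psi=0,\qquad \ddot\psi+4\dot A\dot\psi=-\tfrac16(p\dot\chi+V'\chi),
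$$

follow by differentiating (A.4) and (A.1) and using (A.5). Every such mode is therefore a regular solution of the full linearized system. It is not pure gauge, since $\xi$ is gauge-invariant.

## Appendix B. Boundary conditions

A *test profile* is a piecewise smooth function, continuous except at $u_0$, which vanishes near both ends of the radial direction. Let $J$ be a compact interval containing the brane and all bounces in its interior. Integrating by parts outside $J$ gives

$$
\mathcal E=\int_{u\notin J}du\,e^{4A}|\pi|^2+\int_Jdu\,e^{4A}\big(|\dot\xi|^2+\mathcal V|\xi|^2\big)+\dots,
$$

where the omitted terms are quadratic in the values of $\xi$ at $u_0$ and at the ends of $J$. On $J$ the potential $\mathcal V$ is bounded, and for every $\varepsilon>0$

$$
|\xi(u)|^2\le\varepsilon\int_J|\dot\xi|^2+C_\varepsilon\int_J|\xi|^2 .
$$

For large $C$, the form $\mathcal E+C\mathcal N_0$ is therefore a squared norm which controls $\mathcal N_0$ and $\Phi$. It is locally equivalent to the Sobolev $H^1$ norm.

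We define $\mathcal H$ as the completion of the test profiles in this norm, and similarly for tensors. This is the Friedrichs boundary condition. In the UV it selects the source-free behavior $\xi\sim e^{\Delta_+u/\ell}$. In the IR it selects the subdominant solution, which is the normalizable one for the regular and computable geometries of [4]. If $\mathcal K\ge0$, the norm $\mathcal E+C\mathcal N$ is equivalent to the one above, so $\mathcal E$ is closed and bounded below with respect to $\mathcal N$.

It remains to justify the IR cut-off used in Section 4.1. By (2.5), $\partial_u(We^{4A})=2Ve^{4A}<0$, so $We^{4A}$ is bounded in the IR. Since $|X|<Q$ and $A\to-\infty$, the integral

$$
I(u)=\int^u\frac{du}{e^{4A}X^2}=\int\frac{6\,|dA|}{We^{4A}X^2}
$$

diverges at the IR end. Beyond $J$, we multiply $X$ by a function which falls linearly in $I$ from $1$ to $0$ over a range $\Delta I$. This adds $\int e^{4A}\pi^2=1/\Delta I$ to the energy, which can be made as small as we wish. The same argument with $X$ replaced by $1$ shows that the IR trial profile of Section 6.1 is admissible.
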